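\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[Partial regularity of incompressible limits]
{Partial regularity of incompressible limits of compressible viscous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 76N06, 35B25, 35B65}

\begin{document}

\begin{abstract}
The goal is to obtain partial regularity, in the sense of Caffarelli, Kohn and Nirenberg, for the weak solutions of the incompressible Navier--Stokes equations which are produced by the low Mach number limit. The setting is that of isentropic flows in $\R^3$, with fixed viscosities, adiabatic exponent $\gamma>3$, and unprepared data of arbitrary finite energy. The compressible flows are required to satisfy the local energy inequality up to a vanishing remainder, and we show that such flows exist. We prove that each of their limits is locally bounded outside a closed set of parabolic Hausdorff dimension at most one. The obstacle is the acoustic energy flux, which carries the inverse of the Mach number $\eps$ as a factor. We remove it by subtracting, at each scale, the sound waves which can cross that scale before being damped. The resulting exchange of energy is controlled through dispersion and cancellations. We also show that the local energy inequality itself passes to the limit wherever sound of wavelength comparable to $\sqrt\eps$ dissipates no energy.
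\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{s:intro}

The incompressible Navier--Stokes equations describe fluids which move slowly in comparison with sound. Their derivation from the compressible equations, globally in time and for large data, is due to Lions and Masmoudi \cite{LM98}. It yields weak solutions, for which no uniqueness theorem is available. It is therefore important to know which properties these solutions inherit from the way they are constructed. The main one is partial regularity \cite{Sch77,CKN82}. It has been established for the limits of several artificial or numerical approximations. We prove it here for the limits of compressible flows.

\subsection{The compressible system}
Fix $T>0$. On $\Omega_T:=(0,T)\times\R^3$, the density $\rho\ge0$ and the velocity $u$ satisfy
\begin{equation}\label{cns}
\left\{
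\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\frac{1}{\gamma\eps^2}\nabla\rho^\gamma=\dv\St(u),
\qquad \St(u):=\nabla u+\lambda(\dv u)I,
\end{aligned}\right.
\end{equation}
with $(\rho,u)\to(1,0)$ at infinity. Here $\eps\in(0,1]$ is the Mach number and $\gamma>3$. The shear viscosity is normalized to one, and $\lambda\ge0$ does not depend on $\eps$. We omit the index $\eps$ on the unknowns, and we set
\[
m:=\rho u,\qquad \sigma:=\frac{\rho-1}{\eps},\qquad
h:=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)\eps^2},\qquad
e:=\frac12\rho|u|^2+h .
\]
The scaled pressure is $\pi:=(\rho^\gamma-1)/(\gamma\eps^2)=\sigma/\eps+(\gamma-1)h$. In the form given by Lighthill \cite{Lig52}, the system reads
\begin{equation}\label{light}
\partial_t\sigma+\frac1\eps\dv m=0,\qquad
\partial_tm+\frac1\eps\nabla\sigma=\dv\big(\St(u)-\TT\big),\qquad
\TT:=\rho u\otimes u+(\gamma-1)hI .
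\end{equation}
With $(u\cdot\St(u))_j:=\sum_iu_i\partial_ju_i+\lambda u_j\dv u$, the local energy inequality is
\begin{equation}\label{leic}
\partial_te+\dv\Big(\big(e+(\gamma-1)h\big)u+\frac1\eps\,\sigma u-u\cdot\St(u)\Big)+\St(u):\nabla u\le0 .
\end{equation}

\subsection{The incompressible model}
As $\eps\to0$, the velocity converges, up to a subsequence, to a weak solution of
\begin{equation}\label{ns}
\partial_tv+\dv(v\otimes v)+\nabla\varpi=\Delta v,\qquad \dv v=0,\qquad
\varpi=-\Delta^{-1}\dv\dv(v\otimes v).
\end{equation}
Such a solution is called {\it suitable} when
\begin{equation}\label{lei}
\partial_t\frac{|v|^2}2+\dv\Big(\Big(\frac{|v|^2}2+\varpi\Big)v\Big)-\Delta\frac{|v|^2}2+|\nabla v|^2\le0 .
\end{equation}
A point is {\it singular} when $v$ is essentially bounded in none of its neighborhoods. For a suitable solution, the singular set has zero one-dimensional parabolic Hausdorff measure \cite{CKN82}. The inequality \eqref{lei} cannot be obtained by a direct passage to the limit in \eqref{leic}, because of the flux $\sigma u/\eps$. Our question is whether the singular set of an incompressible limit is nevertheless of dimension at most one.

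\subsection{General overview}

\subsubsection{Earlier results}
Two lines of work are relevant.
\begin{itemize}
\item The incompressible limit goes back to \cite{KM81} for smooth solutions, and it is treated in critical spaces in \cite{Dan02}. In these works the limit flow is regular. Global weak solutions \cite{Lio98,FNP01} are handled in \cite{LM98,LM99}, through the observation that the force exerted by sound is asymptotically a gradient. In $\R^3$, Desjardins and Grenier \cite{DG99} obtain strong local convergence from Strichartz estimates. These arguments identify the equation \eqref{ns}, but they give no control of the energy flux. The compressible solutions called suitable in \cite{FNS11} satisfy a relative entropy inequality integrated in space, which is a different notion.
\item Partial regularity \cite{Sch77,CKN82,Lin98} rests on \eqref{lei}, which has to be checked for each approximation procedure. This has been done for the regularization of Leray and for hyperviscosity \cite{BCI07}, and for finite elements \cite{Gue07}. The results closest to ours are those of Donatelli and Spirito \cite{DS11} and of Berselli and Spirito \cite{BS18}. They concern artificial compressibility, where the density is constant and the pressure obeys a linear equation.
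\end{itemize}
We know of no previous estimate on the space-time singular set of the limits of \eqref{cns} for large data, even prepared ones.

\subsubsection{The acoustic difficulties}
Three points require new arguments.
\begin{itemize}
\item Sound moves energy between distant regions in a time of order $\eps$. We use a relative energy with an acoustic corrector, as was done globally in space in \cite{Mas01}. Here the energy is localized. The corrector is the acoustic part of the solution itself, truncated at a frequency of order $(\eps r)^{-1/2}$ when we work at scale $r$.
\item The nonlinear terms transfer energy across this frequency, and the transfer has no small factor. It could be bounded by the $L^2_tL^\infty_x$ Strichartz estimate, but this estimate is false. We stay near that endpoint and use a bootstrap, so that no logarithm of $\eps$ is lost.
\item The price is a small power of $1/r$. Moreover, waves of lower frequency may pass through a region where the limit flow is small. A commutator structure puts a derivative on these waves, and this allows the iteration on scales to close.
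\end{itemize}

\subsubsection{Plan of the article}
Section~\ref{s:results} contains the statements, and Section~\ref{s:scaling} explains the choice of frequencies. Global estimates are proved in Section~\ref{s:global}. They are localized in Section~\ref{s:local}, where the two theorems are proved. Appendix~\ref{s:tools} gathers general tools, and Appendix~\ref{s:exist} deals with existence.

\section{Main results}\label{s:results}

After fixing notation, we describe the class of compressible flows. We then state the results on the singular set and on the local energy inequality.

\subsection{Notation}
We write $L^bL^c$ for $L^b(0,T;L^c(\R^3))$. A {\it cylinder} is a product $O=J\times B\Subset\Omega_T$ of an open interval and an open ball, and $L^bL^c(O):=L^b(J;L^c(B))$. For $z=(t,x)$, we put $Q_r(z):=(t-r^2,t+r^2)\times B_r(x)$. Parabolic Hausdorff measures are defined through coverings by these sets. The Helmholtz projectors are $\QQ:=\nabla\Delta^{-1}\dv$ and $\PP:=I-\QQ$.

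Let $\psi$ be smooth and radial, with $0\le\psi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $P_k:=\psi(D/k)$ and $\Delta_k:=P_k-P_{k/2}$. Dyadic frequencies are measured in units of $\eps^{-1/2}$. Throughout,
\begin{equation}\label{freq}
k=\Lambda\,\eps^{-1/2},\qquad N=n\,\eps^{-1/2},\qquad \Lambda,n\in2^{\Z},\qquad M:=\eps^{-3/5}.
\end{equation}
We also fix a large exponent $p\in[12,\infty)$ and define
\[
\frac1q:=\frac12-\frac1p,\qquad \omega:=1-\frac2p,\qquad \theta:=\frac2{p-2}.
\]
Observe that $\theta\omega=2/p$, that $3\theta<\omega$, and that $1/q=(1-\theta)/2+\theta/p$.

Constants implied by $\lesssim$ depend only on $\gamma$, $\lambda$, $T$, $p$ and on the bound $C_0$ below. The symbols $O(\cdot)$ and $o(1)$ refer to $\eps\to0$ with $n$, $\Lambda$, the cylinders and the test functions fixed. We always take $\eps$ small enough.

\subsection{Weak solutions}
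A {\it weak solution} of \eqref{cns} is a distributional solution with $\rho\ge0$ and $u\in L^2(0,T;H^1(\R^3))$ such that
\begin{equation}\label{energy}
\|e\|_{L^\infty L^1}+\|\nabla u\|_{L^2L^2}^2\le C_0,
\end{equation}
and such that, for every $f\in C^1(\R_+)$ which is constant near infinity,
\begin{equation}\label{renorm}
\partial_tf(\rho)+\dv(f(\rho)u)+\big(\rho f'(\rho)-f(\rho)\big)\dv u=0 .
\end{equation}
A sequence of weak solutions, with $\eps\to0$ and $C_0$ fixed, is {\it admissible} if there are numbers $\delta_\eps\to0$ such that, for all non-negative $\varphi\in C_c^\infty(\Omega_T)$,
\begin{equation}\label{adm}
\iint\varphi\,\St(u):\nabla u\le\iint\Big(e\,\partial_t\varphi+\big((e+\pi)u-u\cdot\St(u)\big)\cdot\nabla\varphi\Big)+\delta_\eps\|\nabla\varphi\|_{L^\infty}.
\end{equation}
Since $\gamma>3$, all these terms are integrable (see Lemma~\ref{lem:cv}). Classical solutions satisfy \eqref{adm} with $\delta_\eps=0$. The remainder allows for the possible lack of compactness of approximate velocities in vacuum regions.

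\begin{proposition}[Existence]\label{prop:exist}
Let $\gamma>3$. For any sequence of initial data $(\rho_0^\eps,m_0^\eps)$ whose energies $\int e\,dx$ are bounded, there is an admissible sequence of weak solutions with these data, and with $\delta_\eps=O(\eps^{2/3})$.
\end{proposition}

\subsection{The singular set}
No smallness, regularity or preparation of the data is needed in the next statement.

\begin{theorem}[Partial regularity of incompressible limits]\label{th:main}
Let $\gamma>3$, and consider an admissible sequence of weak solutions of \eqref{cns}. Let $v$ be any weak limit point of the velocities. Then $v\in L^\infty L^2\cap L^2(0,T;H^1)$ solves \eqref{ns}, and its singular set, which is closed in $\Omega_T$, has parabolic Hausdorff dimension at most one.
\end{theorem}

\subsection{The local energy inequality}
The second result locates the only possible obstruction to \eqref{lei}.

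\begin{theorem}[A criterion for suitability]\label{th:suit}
In the setting of Theorem~\ref{th:main}, let $\mathcal O\subset\Omega_T$ be open. Assume that, along the subsequence which defines $v$,
\begin{equation}\label{crit}
\Delta_{\Lambda/\sqrt\eps}\dv u\longrightarrow0\quad\text{in }L^2_{\rm loc}(\mathcal O),\qquad\text{for each }\Lambda\in2^{\Z}.
\end{equation}
Then $v$ satisfies \eqref{lei} in $\mathcal O$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} gives the same dimension as \cite{CKN82}. Without \eqref{crit}, we prove neither \eqref{lei} across the singular set nor the vanishing of the one-dimensional measure of this set.
\end{remark}

\section{Physical motivations and scales}\label{s:scaling}

This section is heuristic, and it is not used in the proofs. A sound wave of frequency $k$ travels at speed $1/\eps$ and is damped in a time $k^{-2}$. It thus covers the distance $1/(\eps k^2)=\Lambda^{-2}$. Waves with $\Lambda^2r\gg1$ cannot carry much energy into a ball of radius $r$, and they can be counted in the local energy. The other waves must be subtracted.

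An eddy of size $1/k$ and of unit energy has velocity $k^{3/2}$. It becomes sonic when $k=\eps^{-2/3}$. Below this frequency, the system is nearly quadratic and eddies radiate little sound. The proof uses the gap between $\eps^{-1/2}$ and $\eps^{-2/3}$, in which we have placed $M$.

Sound also interacts with itself. A pulse of unit energy, of thickness $\eps^{1/2}$ and of width $\eps^{1/4}$, has amplitude $\eps^{-1/2}$. Its times of steepening, of diffraction and of damping are all of order $\eps$, which is the time needed to travel a unit distance. This is the Khokhlov--Zabolotskaya--Kuznetsov regime \cite{Kuz71}. The acoustic field is therefore nonlinear exactly at the frequencies which appear in \eqref{crit}.

\section{Asymptotic analysis in the whole space}\label{s:global}

We first estimate the density. We then reduce \eqref{light} to a quadratic system, from which dispersion and compactness follow. The inequality \eqref{adm} is not needed in this section.

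Put $\tilde u:=\sqrt\rho\,u$. We have $\eps^2h\gtrsim|\rho-1|^2+|\rho-1|^\gamma$ and $|\sqrt\rho-1|\le\min\{|\rho-1|,|\rho-1|^{1/2}\}$. From \eqref{energy} and the inequalities of H\"older and Sobolev, we get
\begin{equation}\label{basic}
\begin{gathered}
\|(\sigma,\tilde u)\|_{L^\infty L^2}+\|u\|_{L^2H^1}\lesssim1,\qquad
\|\rho-1\|_{L^\infty L^c}\lesssim\eps^{2/c}\quad(2\le c\le\gamma),\\
\|m-u\|_{L^2L^2}+\|\tilde u-u\|_{L^2L^2}\lesssim\eps^{2/3},\qquad
\|m-\tilde u\|_{L^\infty L^{3/2}}\lesssim\eps^{1/3}.
\end{gathered}
\end{equation}
The function $\rho\one_{\rho>2}$ is bounded in $L^\infty L^c$ for $1\le c\le\gamma$. Separating $\rho\le2$ from $\rho>2$, we also find
\begin{equation}\label{basic2}
\|\rho|u|^2\|_{L^1L^c}\lesssim1\quad\Big(\frac13+\frac1\gamma\le\frac1c\le1\Big),\qquad
\|m\|_{L^2L^c}\lesssim1\quad\Big(\frac16+\frac1\gamma\le\frac1c\le\frac12\Big).
\end{equation}

\subsection{Bounds on $\sigma$ and $h$}
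The first lemma shows that, up to the frequency $M$, the density has the same smoothing as the velocity.

\begin{lemma}\label{lem:dens}
There exists $s\in(4/3,3/2)$ such that
\begin{align}
&\|h\|_{L^sL^s}\lesssim1,\label{hs}\\
&\|\nabla P_M\sigma\|_{L^2L^2}+M\|(1-P_M)\sigma\|_{L^2L^2}+M^2\|h\one_{\rho>2}\|_{L^1L^1}\lesssim1.\label{sig}
\end{align}
\end{lemma}

\begin{proof}
Testing the momentum equation with a field $\Psi$ gives
\begin{equation}\label{test}
\iint\pi\dv\Psi=\Big[\int m\cdot\Psi\Big]_0^T-\iint m\cdot\partial_t\Psi+\iint\big(\St(u)-\rho u\otimes u\big):\nabla\Psi .
\end{equation}

\underline{Step 1}. We begin with large densities, following the pressure estimate of Lions \cite{Lio98}. Since $\gamma>3$, we can pick $\nu\in(1/3,1/2)$ with $\nu\le2/3-1/\gamma$. Set $s:=1+\nu$. Let $f\ge0$ be smooth, with $f=0$ on $[0,3/2]$ and $f(\rho)=\rho^{\gamma\nu}$ for $\rho\ge2$. Then
\[
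\|f(\rho)\|_{L^\infty L^c}+\|\rho f'(\rho)\|_{L^\infty L^c}\lesssim\eps^{2\nu},\qquad1\le c\le1/\nu .
\]
Take $\Psi=\nabla\Delta^{-1}f(\rho)$. This is justified by first truncating $f$ at infinity, mollifying, and then using monotone convergence. By \eqref{renorm},
\[
-\partial_t\Psi=\QQ(fu)+\nabla\Delta^{-1}\big((\rho f'-f)\dv u\big).
\]
Hence the norms of $\Psi$ in $L^\infty(L^2\cap L^3)$, of $\nabla\Psi$ in $L^\infty(L^2\cap L^{1/\nu})$, and of $\partial_t\Psi$ in $L^2L^c$ with $1/c=\nu+1/6$, are all $\lesssim\eps^{2\nu}$. The choice of $\nu$ makes the dual bounds available in \eqref{basic} and \eqref{basic2}. Thus $\iint\pi f(\rho)\lesssim\eps^{2\nu}$, which gives
\begin{equation}\label{large}
\|h\one_{\rho>2}\|_{L^sL^s}\lesssim1 .
\end{equation}

\underline{Step 2}. We turn to \eqref{sig}. Let $\kappa\in C_c^\infty(\R^3)$ be radial, non-negative and of mass one, and let $\kappa_M:=M^3\kappa(M\cdot)$. The symbol $1-\widehat{\kappa_M}$ is comparable to $\min\{|\xi|^2/M^2,1\}$. Put $g:=\rho-\kappa_M*\rho$ and take $\Psi=\nabla\Delta^{-1}g$ in \eqref{test}. This is allowed by \eqref{large}, because $\gamma s>\gamma+1$. Symmetrizing, in the manner of \cite{BJ18}, we write the left-hand side as
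\[
\mathcal I:=\frac12\int_0^T\!\!\iint\kappa_M(x-x')\big(\pi(x)-\pi(x')\big)\big(\rho(x)-\rho(x')\big)\,dx\,dx'\,dt .
\]
The integrand is non-negative. It dominates $\kappa_M|\sigma(x)-\sigma(x')|^2$, up to a constant, when $\rho(x)\ge1/2$. At each time, the set $\{|\rho-1|>1/4\}$ has measure $\lesssim\eps^2$, and $M^3\eps^2\to0$. So, for every $x$, the points $x'$ where $|\rho(x')-1|\le1/4$ carry at least half of the mass of $\kappa_M(x-\cdot)$. It follows that $\eps^{-2}\iint(\one_{\rho<1/2}+\rho^{\gamma+1}\one_{\rho>2})\lesssim\mathcal I$, and then that
\begin{equation}\label{Ilow}
\iint\min\{|\xi|^2/M^2,1\}\,|\hat\sigma|^2\,d\xi\,dt+\iint h\one_{\rho>2}\lesssim\mathcal I .
\end{equation}
In particular $\|g\|_{L^2L^2}\lesssim\eps\mathcal I^{1/2}$ and $\|g\|_{L^4L^2}\lesssim\eps\mathcal I^{1/4}$.

We now bound the right-hand side of \eqref{test}. The kernel of $\nabla\Delta^{-1}(1-\kappa_M*)$ has an $L^1$ norm $\lesssim1/M$, so the boundary term is $\lesssim\eps/M$. Since $-\partial_t\Psi=\QQ(m-\kappa_M*m)$, the second term is $\lesssim M^{-2}+\eps^{4/3}$. The viscous term is $\lesssim\eps\mathcal I^{1/2}$. The function $\rho|u|^2\one_{\rho\le2}$ is bounded in $L^\infty L^1\cap L^1L^3\subset L^{4/3}L^2$, and it contributes $\eps\mathcal I^{1/4}$. Finally, the norms of $\rho|u|^2\one_{\rho>2}$ in $L^1L^{3/2}$ and of $g$ in $L^\infty L^3$ are both $\lesssim\eps^{2/3}$. Therefore
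\[
\mathcal I\lesssim M^{-2}+\eps^{4/3}+\eps\mathcal I^{1/2}+\eps\mathcal I^{1/4}.
\]
As $\eps^{4/3}\le M^{-2}$, we get $\mathcal I\lesssim M^{-2}$, and \eqref{sig} follows from \eqref{Ilow}.

\underline{Step 3}. On $\{\rho\le2\}$ we have $|\sigma|\le|P_M\sigma|+\min\{|(1-P_M)\sigma|,1/\eps\}$. By \eqref{sig}, both terms are bounded in $L^2L^2\cap L^3L^3$. Since $h\lesssim\sigma^2$ on this set, \eqref{hs} follows from \eqref{large}.
\end{proof}

\subsection{Reduction to a quadratic system}
We define the vortical part $V$ and the acoustic part $A$ by
\[
V:=P_M\PP m,\qquad A=(a,w):=(P_M\sigma,P_M\QQ m).
\]
We identify $V$ with the pair $(0,V)$. For pairs $X_i=(a_i,w_i)$, let
\[
\cB(X_1,X_2):=\tfrac12\big(w_1\otimes w_2+w_2\otimes w_1+(\gamma-1)a_1a_2I\big),\qquad\cB(X):=\cB(X,X).
\]
The acoustic operator is $\cL(a,w):=(\dv w,\nabla a)$. Note that $\cL V=0$.

\begin{lemma}\label{lem:red}
We have $\TT=\cB(V+A)+R$, and
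\begin{align}
&\|(V,A)\|_{L^\infty L^2}+\|\nabla(V,A)\|_{L^2L^2}+M\|u-V-w\|_{L^2L^2}\lesssim1,\label{VA}\\
&\|R\|_{L^2L^1}+\|h-a^2/2\|_{L^2L^1}\lesssim M^{-1},\label{R}\\
&\|\partial_tV\|_{L^2L^2}+\|\partial_tA+\eps^{-1}\cL A\|_{L^2L^2}\lesssim M^{3/2}=\eps^{-9/10}.\label{dt}
\end{align}
\end{lemma}

\begin{proof}
The first line comes from \eqref{basic} and \eqref{sig}, together with the Bernstein inequalities
\begin{equation}\label{mu}
\|P_M(m-\tilde u)\|_{L^\infty L^2}\lesssim\eps^{1/3}M^{1/2}\to0,\qquad
\|\nabla P_M(m-u)\|_{L^2L^2}\lesssim\eps^{2/3}M\to0 .
\end{equation}
We continue with \eqref{R}. Both $\tilde u$ and $V+w$ are bounded in $L^\infty L^2$, and their difference is $O(1/M)$ in $L^2L^2$. This settles the term $\rho u\otimes u=\tilde u\otimes\tilde u$. On $\{\rho\le2\}$, we have $\eps|\sigma|\le1$ and $|h-\sigma^2/2|\lesssim\eps|\sigma|^3$. On $\{\rho>2\}$, we have $a^2\lesssim h$, because $\eps|a|\lesssim\eps M^{3/2}$. Thus
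\[
|h-a^2/2|\lesssim\eps|a|\sigma^2+|\sigma-a|(|\sigma|+|a|)+h\one_{\rho>2}.
\]
Now $\eps\|a\|_{L^2L^\infty}\lesssim\eps M^{1/2}\le1/M$. The last two terms are $O(1/M)$ in $L^2L^1$ by \eqref{energy} and \eqref{sig}.

Finally, $\cB(V+A)$ is bounded in $L^2L^{3/2}$. Hence $\|P_M\dv(\St(u)-\TT)\|_{L^2L^2}\lesssim M^{3/2}$, and \eqref{dt} follows from \eqref{light}.
\end{proof}

The source $V\otimes V$ is not small, but it can be absorbed in the density. Let
\[
\varpi_V:=-P_M\Delta^{-1}\dv\dv(V\otimes V),\qquad A_k=(a_k,w_k):=\Delta_kA,\qquad
\tilde A_k:=A_k-(\eps\Delta_k\varpi_V,0).
\]
Then
\begin{equation}\label{Ak}
\partial_t\tilde A_k+\frac1\eps\cL\tilde A_k=\Big(0,\Delta_kP_M\QQ\dv\big(\St(u)-\cB(A,A+2V)\big)\Big)+G_k,
\end{equation}
where $G_k:=-\Delta_k(\eps\partial_t\varpi_V,P_M\QQ\dv R)$. Only the frequencies $k\le4M$ are present, and for them $k^{1/p}\lesssim\eps^{-1/20}$. Lemma~\ref{lem:red} and the Bernstein inequalities give
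\begin{equation}\label{err}
\begin{gathered}
\|\tilde A_k-A_k\|_{L^\infty L^2}+k\|\tilde A_k-A_k\|_{L^2L^2}\lesssim\eps^{1/10},\qquad
k^{2/p}\|\tilde A_k-A_k\|_{L^2L^p}\lesssim\eps^{\frac1{2p}}\Lambda^{2-\frac1p},\\
k^{-2/p}\|G_k\|_{L^2L^{p'}}\lesssim k^{1/p}\big(\eps M^{3/2}+k/M\big)\lesssim\eps^{1/20}(1+\Lambda).
\end{gathered}
\end{equation}
Since $\dv V=0$, the derivative in the mixed term can always be put on $w$:
\begin{equation}\label{mixed}
\QQ\dv\cB(A,V)=\QQ(V\cdot\nabla w)=\sum_i\QQ\,\partial_i(V_iw).
\end{equation}

\subsection{Dispersion of $A$}
The next estimate is uniform in $\eps$ when $\Lambda$ is fixed.

\begin{lemma}\label{lem:disp}
For all $\Lambda\in2^\Z$,
\begin{equation}\label{disp}
k^{2/p}\|A_k\|_{L^2L^p}\lesssim\Lambda^\omega+\Lambda^3,\qquad
k^{\omega}\|A_k\|_{L^2L^q}\lesssim(1+\Lambda)^{3\theta}.
\end{equation}
Consequently, for fixed $n$,
\begin{equation}\label{low}
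\sum_{k\le N}\|A_k\|_{L^2L^p}=O(\eps^{1/p}),\qquad\sum_{k\le N}\|A_k\|_{L^2L^\infty}=O(\eps^{-1/24}).
\end{equation}
\end{lemma}

\begin{proof}
The number $\mathcal X:=\sup_k(1+\Lambda)^{-3}k^{2/p}\|A_k\|_{L^2L^p}$ is finite for each $\eps$. On $\Omega_T$, as well as on any cylinder, H\"older's inequality gives
\begin{equation}\label{interp}
k^\omega\|A_k\|_{L^2L^q}\le\big(k\|A_k\|_{L^2L^2}\big)^{1-\theta}\big(k^{2/p}\|A_k\|_{L^2L^p}\big)^\theta .
\end{equation}
The right-hand side is $\lesssim\mathcal X^\theta(1+\Lambda)^{3\theta}$. We have $\Delta_k\cB(A)=\Delta_k\cB(A-P_{k/16}A,A+P_{k/16}A)$. In \eqref{mixed}, we use the first form for the frequencies of $w$ below $k$, and the second form for the others. In each product, one factor is put in $L^\infty L^2$. Since $3\theta<\omega$, we obtain
\[
k^{-2/p}\|\Delta_k\QQ\dv\cB(A,A+2V)\|_{L^2L^{p'}}\lesssim k^{-2/p}\sum_{k'}\min\{k,k'\}\|A_{k'}\|_{L^2L^q}\lesssim\mathcal X^\theta(1+\Lambda).
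\]
Apply Lemma~\ref{lem:lin} to \eqref{Ak}, with the viscous term as $F_1$ and the other terms as $F_2$. In view of \eqref{err},
\[
k^{2/p}\|A_k\|_{L^2L^p}\lesssim\Lambda^\omega+\Lambda^{2-1/p}+\Lambda^{2\omega}(1+\Lambda)(1+\mathcal X^\theta).
\]
Thus $\mathcal X\lesssim1+\mathcal X^\theta$, so that $\mathcal X\lesssim1$. This proves \eqref{disp}. Summation and the Bernstein inequality give \eqref{low}.
\end{proof}

\subsection{Compactness of $u$ and $\TT$}
We can now pass to the limit in all the terms which have no singular factor.

\begin{lemma}\label{lem:cv}
The energy density $e$ is bounded in $L^{b_0}L^b$ for some $b_0>2$ and $b>6/5$. Along a subsequence for which $u\rightharpoonup v$, the field $v$ belongs to $L^\infty L^2\cap L^2H^1$ and solves \eqref{ns}. Moreover,
\begin{align*}
&u\to v,\quad V\to v,\quad A\to0&&\text{in }L^2L^c_{\rm loc},\quad c<6,\\
&\rho u\otimes u\to v\otimes v,\quad h\to0&&\text{in }L^2L^{6/5}_{\rm loc}.
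\end{align*}
\end{lemma}

\begin{proof}
The bound on $e$ follows by interpolating \eqref{energy} with \eqref{basic2} and \eqref{hs}, since $3\gamma/(\gamma+3)>3/2$ and $s>4/3$. By \eqref{low} and \eqref{VA}, we have $A\to0$ in $L^2L^2_{\rm loc}$. The derivative $\partial_tV=P_M\PP\dv(\St(u)-\TT)$ is bounded in $L^2H^{-3}$. The Aubin--Lions lemma, \eqref{VA} and the bounds in $L^2L^6$ then give the first line. The second line holds in $L^1L^1_{\rm loc}$ by \eqref{basic} and \eqref{R}, and hence in $L^2L^{6/5}_{\rm loc}$ by interpolation. Finally, the equation of $V$ converges to \eqref{ns}.
\end{proof}

\section{Asymptotic analysis in a cylinder}\label{s:local}

In this section we prove Theorems~\ref{th:main} and~\ref{th:suit}. We work along the subsequence of Lemma~\ref{lem:cv}. We localize the dispersive estimate, pass to the limit in the energy inequality, and combine the two results in an iteration on scales.

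\subsection{Local quantities}
Given $n\ge1$, we split the acoustic part according to
\[
L=(a_L,w_L):=P_NA,\qquad H=(a_H,w_H):=A-L .
\]
For a cylinder $O$, we define
\begin{align*}
E_n(O)&:=\limsup_{\eps\to0}\|(V,H)\|_{L^\infty L^2(O)},&
D_n(O)&:=\limsup_{\eps\to0}\|\nabla(V,H)\|_{L^2L^2(O)},\\
Y_\Lambda(O)&:=\limsup_{\eps\to0}k^{2/p}\|A_k\|_{L^2L^p(O)},&
Z_\Lambda(O)&:=\limsup_{\eps\to0}k^{\omega}\|A_k\|_{L^2L^q(O)}.
\end{align*}
We have $E_n+D_n\lesssim1$. By lower semicontinuity, $E_n$ and $D_n$ dominate the corresponding norms of $v$. All the sums over $\Lambda$ which occur below are dominated, uniformly in $\eps$, thanks to \eqref{disp}. Upper limits can therefore be taken term by term.

\begin{lemma}\label{lem:comp}
Let $O'\Subset O$ be cylinders.
\begin{itemize}
\item[1.] For $n'\ge n$, we have $E_{n'}(O')\lesssim E_n(O)$ and $D_{n'}(O')\lesssim D_n(O)$.
\item[2.] For $\Lambda\ge2n$, we have $Z_\Lambda(O')\lesssim\Lambda^{3\theta}D_n(O)^{1-\theta}$.
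\item[3.] If $(a',w')$ is $H$ or $A_k$, then $\limsup\|\nabla a'\|_{L^2L^2(O')}\le\limsup\|\dv w'\|_{L^2L^2(O)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge2N$, we have $(1-P_k)A=(1-P_k)H$. Also $A_{2N}=P_{2N}H$, and $A_k=\Delta_kH$ for $k\ge4N$. Points 1 and 2 thus follow from Lemma~\ref{lem:loc}, \eqref{disp} and \eqref{interp}.

For point 3, take $\zeta\in C_c^\infty(O;[0,1])$ equal to one on $O'$. By \eqref{dt}, $\nabla a'=-\eps\partial_tw'+o(1)$ in $L^2L^2$, whereas $\eps\partial_ta'=-\dv w'$. Integrating by parts in $t$ and then in $x$, and using $\|w'\|_{L^2L^2}\to0$, we get $\iint\zeta|\nabla a'|^2=\iint\zeta|\dv w'|^2+o(1)$.
\end{proof}

\subsection{Local dispersion of $A$}
A wave which is damped within the distance $r$ can be estimated from what happens in $Q_r$.

\begin{lemma}\label{lem:ldisp}
Let $Q_r=Q_r(z)\Subset\Omega_T$. Assume that $\Lambda\ge16n$ and $\Lambda^2r\ge1$. Then
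\[
Y_\Lambda(Q_{r/4})\lesssim\Lambda^{1+3\theta}D_n(Q_r)^{1-\theta}\Big(1+\Lambda E_n(Q_r)+\sum_{\Lambda'<\Lambda}(\Lambda')^{-2/p}\,Y_{\Lambda'}(Q_r)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp}, it suffices to treat $n=\Lambda/16$, with $E:=E_n(Q_{3r/4})$ and $D:=D_n(Q_{3r/4})$ on the right-hand side. Take $\chi\in C_c^\infty(Q_{r/2})$ with $0\le\chi\le1$, $\chi=1$ on $Q_{r/3}$ and $|\nabla\chi|\lesssim1/r$. We apply Lemma~\ref{lem:lin} to $X=\chi\tilde A_k$. By Lemma~\ref{lem:loc}, $\Xi_kX=\tilde A_k+O(\eps^\infty)$ on $Q_{r/4}$. By \eqref{err}, the contributions of $G_k$ and of $\tilde A_k-A_k$ vanish in the limit.

We put in $F_1$ the viscous term and the terms where $\chi$ is differentiated. We have $k\|A_k\|_{L^2L^2(Q_{r/2})}\lesssim D+o(1)$. The viscous source is $(1+\lambda)\nabla\Delta_k\dv u$, and $\Delta_k\dv u=\dv w_k+o(1)$ in $L^2L^2$. Hence
\[
k\|X\|_{L^2L^2}+k^{-1}\|F_1\|_{L^2L^2}\lesssim\Big(1+\frac1{\eps k^2r}\Big)D+o(1)\lesssim D+o(1).
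\]
The resulting contribution to $Y_\Lambda$ is $\Lambda^\omega D\lesssim\Lambda D^{1-\theta}$.

The spectrum of $L$ lies in $\{|\xi|\le k/8\}$. Therefore
\[
\Delta_k\cB(A,A+2V)=\Delta_k\cB(H,H+2V)+2\Delta_k\cB(L,H'),\qquad H':=(1-P_{k/8})(V+H).
\]
The first product defines $F_2$. By Lemmas~\ref{lem:loc} and~\ref{lem:comp},
\[
\limsup k^{-2/p}\|F_2\|_{L^2L^{p'}}\lesssim E\sum_{\Lambda'\ge\Lambda/8}(\Lambda/\Lambda')^\omega Z_{\Lambda'}(Q_{2r/3})\lesssim\Lambda^{3\theta}ED^{1-\theta}.
\]
Its contribution is $\Lambda^{2\omega+3\theta}ED^{1-\theta}$. The second product defines $F_3$. The field $H'$ is bounded in $L^\infty L^2$, and its norm in $L^2L^2(Q_{2r/3})$ is $\lesssim(D+o(1))/k$. Interpolating in time, we get
\[
\|F_3\|_{L^{2/(2-\theta)}L^{q'}}\lesssim k^\theta\big(D+o(1)\big)^{1-\theta}\|L\|_{L^2L^p(Q_r)}+O(\eps^\infty).
\]
The constant $C_k$ of Lemma~\ref{lem:lin} satisfies $C_k^{1+\theta}k^\theta=\Lambda$. The last contribution is thus at most a constant times $\Lambda D^{1-\theta}\sum_{\Lambda'<\Lambda}(\Lambda/\Lambda')^{2/p}Y_{\Lambda'}(Q_r)$. Since $2/p\le\theta$, the proof is complete.
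\end{proof}

\subsection{Passage to the limit in the energy inequality}
The following lemma replaces \eqref{lei}. For a test function $\varphi$, put
\[
\mathcal F_\varphi(t):=\int_0^t\!\!\int\Big(\frac{|v|^2}2(\partial_t\varphi+\Delta\varphi)+\Big(\frac{|v|^2}2+\varpi\Big)v\cdot\nabla\varphi\Big).
\]

\begin{lemma}\label{lem:lei}
Let $O$ be a cylinder, let $\varphi\in C_c^\infty(O)$ be non-negative, and let $n\ge4$. Define
\[
\mathcal R:=\frac{\|\nabla\varphi\|_{L^\infty}}{n^2}D_n(O)^2+\|\varphi\|_{L^\infty}E_{n/4}(O)\Big(\sum_{\Lambda\le8n}\Lambda^\omega Y_\Lambda(O)\Big)\Big(\sum_{\Lambda\ge n/2}\Lambda^{-\omega}Z_\Lambda(O)\Big).
\]
\begin{itemize}
\item[1.] We have $\iint\varphi|\nabla v|^2-\mathcal F_\varphi(T)\lesssim\mathcal R$.
\item[2.] If $\varphi\ge1$ near the closure of a cylinder $O'$, then $E_n(O')^2+D_n(O')^2\lesssim\sup_t\mathcal F_\varphi(t)+\mathcal R$.
\end{itemize}
\end{lemma}

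\begin{proof}
We write $F\simeq F'$ when $\int_0^t\!\int\varphi(F-F')\to0$ uniformly in $t$, space derivatives being understood in the weak sense. By \eqref{low}, we have $L\to0$ in $L^2L^p$. Hence a product of $L$ with one factor bounded in $L^\infty L^2$ and one factor bounded in $L^2L^6$ tends to zero in $L^1_{\rm loc}$. This will be used several times.

\underline{Step 1. The relative energy}. Let $u_L:=P_N\QQ u$. The field $L$ is smooth in $x$ and satisfies
\[
\partial_ta_L+\eps^{-1}\dv w_L=0,\qquad\partial_tw_L+\eps^{-1}\nabla a_L=\dv\St(u_L)-P_N\QQ\dv\TT .
\]
Set $\mathcal E:=e-\sigma a_L-m\cdot w_L+|L|^2/2$. We combine these equations with \eqref{light} and \eqref{adm}. The singular fluxes add up to
\[
\eps^{-1}\big(\sigma u-(\sigma-a_L)w_L-a_Lm\big)=\eps^{-1}(\sigma-a_L)(u-w_L)-a_L\sigma u .
\]
Up to the remainder of \eqref{adm}, we obtain
\begin{equation}\label{rel}
\partial_t\mathcal E+\dv\Big(\big(e+(\gamma-1)h-a_L\sigma\big)u+\frac1\eps(\sigma-a_L)(u-w_L)\Big)+\mathcal V\le\mathcal N,
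\end{equation}
where
\begin{align*}
\mathcal V&:=\St(u):\nabla u-\dv(u\cdot\St(u))+w_L\cdot\dv\St(u)+(m-w_L)\cdot\dv\St(u_L),\\
\mathcal N&:=(m-w_L)\cdot P_N\QQ\dv\TT+w_L\cdot\dv\TT .
\end{align*}
We test \eqref{rel} with $\varphi\one_{(0,t)}$. This is possible for almost every $t$, as the remainder involves no time derivative of the test function.

By Lemma~\ref{lem:cv}, $\mathcal E\to|v|^2/2$ in $L^1_{\rm loc}$, and the first flux converges weakly in $L^1_{\rm loc}$ to $|v|^2v/2$. In $\mathcal V$, we can replace $(m,w_L)$ by $(u,u_L)$ at the cost of $O(N\eps^{2/3})$. With $u':=u-u_L$, this gives
\[
\mathcal V\simeq\St(u'):\nabla u'-\dv(u'\cdot\St(u')).
\]
The field $u'$ tends to $v$ strongly in $L^2_{\rm loc}$ and weakly in $L^2H^1$. So $u'\cdot\St(u')\rightharpoonup\nabla|v|^2/2$ in $L^1_{\rm loc}$. In each case, weak convergence in $L^1$ makes the integrals over $(0,t)$ converge uniformly in $t$.

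\underline{Step 2. The singular flux}. By \eqref{sig} and \eqref{VA}, replacing $u-w_L$ by $V+w_H$ costs $O(1/(\eps NM))=o(1)$. We write $\sigma-a_L=\dv\nabla\Delta^{-1}(a_H+(1-P_M)\sigma)$ and integrate by parts. The part $(1-P_M)\sigma$ costs $O(1/(\eps M^2))=o(1)$. There remains
\[
-\int_0^t\!\!\int\eps^{-1}\nabla\Delta^{-1}a_H\cdot\nabla\big((V+w_H)\cdot\nabla\varphi\big).
\]
The first factor is bounded in $L^2L^2$ and has its spectrum in $\{|\xi|\ge N\}$. It therefore tends weakly to zero. As $V+w_H$ converges strongly, the term containing $\nabla^2\varphi$ vanishes in the limit. By Lemma~\ref{lem:loc}, the norm of the first factor on the support of $\varphi$ is $\lesssim n^{-2}D_n(O)+o(1)$. This produces the first term of $\mathcal R$.

\underline{Step 3. Cancellations in $\mathcal N$}. We have $m-w_L=V+w_H+(1-P_M)m$. The last piece can be dropped by point 3 of Lemma~\ref{lem:loc}. The piece $V$ gives $\dv(gV)$, where $g:=P_N\Delta^{-1}\dv\dv\TT$. By Lemma~\ref{lem:cv}, $g\rightharpoonup-\varpi$ in $L^2L^b$ with $b>6/5$, and we recover the pressure term of $\mathcal F_\varphi$. By \eqref{R} and \eqref{low}, the term $w_L\cdot\dv R$ contributes $O(\eps^{-1/24}N/M)=o(1)$. We are left with
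\[
\mathcal N':=w_H\cdot P_N\QQ\dv\TT+w_L\cdot\dv\cB(L+H+V).
\]

The cancellations come from integrations by parts in time, whose errors are of two kinds. They are cubic terms multiplied by $\eps$, with at least one factor $L$. If no factor is differentiated, they are $O(\eps N^{3/2})$ at each time. If one of the other factors is replaced by a source from \eqref{dt}, they are bounded by
\begin{equation}\label{nf}
C\eps M^{3/2}\sum_{k\le8N}\|A_k\|_{L^2L^\infty}=O(\eps^{1/10-1/24}).
\end{equation}
Both kinds tend to zero.

For a smooth pair $X=(\mathsf a,\mathsf w)$, let $\mathcal C(X):=(\gamma-2)\mathsf a^3/6-\mathsf a|\mathsf w|^2/2$. A direct computation gives
\[
\mathsf w\cdot\dv\cB(X)+\mathcal C'(X)\cL X=\tfrac12\dv\big((|\mathsf w|^2+(\gamma-2)\mathsf a^2)\mathsf w\big),
\]
while $\mathcal C'(X)\cL X=-\eps\partial_t\mathcal C(X)+\eps\,\mathcal C'(X)(\partial_tX+\eps^{-1}\cL X)$. Take $X=L+\tau(H+V)$, and add the coefficients of $\tau^0$ and $\tau^1$. They contain at least two factors $L$, so that
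\begin{equation}\label{c1}
w_L\cdot\dv\big(\cB(L)+2\cB(L,H+V)\big)+(w_H+V)\cdot\dv\cB(L)\simeq0 .
\end{equation}
Next we use the identity of Lions and Masmoudi \cite{LM99}. Since $w_L$ is a gradient,
\[
\dv\cB(L)=\tfrac12\nabla\big(|w_L|^2+(\gamma-2)a_L^2\big)-\eps\partial_t(a_Lw_L)+\eps a_L\big(\partial_tw_L+\eps^{-1}\nabla a_L\big).
\]
It follows that $V\cdot\dv\cB(L)\simeq0$. Also, $w_H$ is the gradient of $\Delta^{-1}\dv w_H$, which is $O(N^{-2})$ in $L^2L^2$, whereas $\dv\cB(L)$ is $O(N^{3/2})$ in this space. Hence $w_H\cdot\PP\dv\cB(L)\simeq0$. Together with \eqref{c1}, this yields
\[
\mathcal N'\simeq w_H\cdot\QQ\dv\big(P_N\TT-\cB(L)\big)-\nabla w_L:\cB(H+V).
\]
In the first product, the two factors have their spectra in $\{|\xi|\ge N\}$ and in $\{|\xi|\le4N\}$. By point 3 of Lemma~\ref{lem:loc}, we can replace $w_H$ and $\QQ$ by
\[
w_*:=P_{8N}w_H=\sum_{N<k\le8N}w_k,\qquad\QQ_*:=(1-P_{N/4})P_{4N}\QQ .
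\]
The contribution of $R$ is then again $O(\eps^{-1/24}N/M)$. To remove the two occurrences of $V\otimes V$, we write
\[
\nabla w_L=-\eps\partial_t\nabla^2\Delta^{-1}a_L,\qquad w_*=-\eps\partial_t\nabla\Delta^{-1}P_{8N}a_H,
\]
and we integrate by parts in time. Since $\|\partial_t(V\otimes V)\|_{L^2L^1}\lesssim M^{3/2}$, the errors are bounded by $O(\eps N^{3/2})$ and by \eqref{nf}. Using \eqref{mixed}, we arrive at
\begin{equation}\label{c2}
\mathcal N'\simeq-\nabla w_L:\cB(H,H+2V)+w_*\cdot\QQ_*\Big(2P_N(V\cdot\nabla w)+\dv\big(P_N\cB(A)-\cB(P_NA)\big)\Big).
\end{equation}

\underline{Step 4. The transfer of energy}. Put $A^\flat=(a^\flat,w^\flat):=P_{N/4}A$ and $A^\sharp=(a^\sharp,w^\sharp):=A-A^\flat$. Denote by $\mathsf Y$ and $\mathsf Z$ the two sums in the definition of $\mathcal R$. On any cylinder $O''\Subset O$, Lemma~\ref{lem:loc} gives the following bounds, up to $o(1)$:
\begin{align*}
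&\eps^{\omega/2}\|(\nabla L,\nabla A^\flat,Nw_*)\|_{L^2L^p}\lesssim\mathsf Y,\qquad
\eps^{-\omega/2}\|(H,A^\sharp,P_NA^\sharp,w_*)\|_{L^2L^q}\lesssim\mathsf Z,\\
&\|(V,H,A^\sharp,P_NA^\sharp)\|_{L^\infty L^2}\lesssim E_{n/4}(O).
\end{align*}
We claim that each term of \eqref{c2} is bounded in $L^1$, on the support of $\varphi$, by a product of one norm of each of these three types. For the first term, this is H\"older's inequality. For the others, observe that $P_NA^\flat=A^\flat$ and $P_N\cB(A^\flat)=\cB(A^\flat)$. In the spirit of \cite{CET94}, we can thus write
\[
P_N\cB(A)-\cB(P_NA)=2\big[P_N\cB(A^\flat,A^\sharp)-\cB(A^\flat,P_NA^\sharp)\big]+\big[P_N\cB(A^\sharp)-\cB(P_NA^\sharp)\big].
\]
Likewise, $V\cdot\nabla w=V\cdot\nabla w^\flat+\sum_i\partial_i(V_iw^\sharp)$. By Lemma~\ref{lem:loc}, the operators $\QQ_*$ and $N^{-1}\QQ_*\partial_i$ are locally bounded.

The first bracket is a commutator. By point 2 of Lemma~\ref{lem:loc}, its contribution, like that of $V\cdot\nabla w^\flat$, is bounded by
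\[
C\|w_*\|_{L^2L^q}\|\nabla A^\flat\|_{L^2L^p}\|(V,A^\sharp)\|_{L^\infty L^2}+o(1).
\]
The contributions of the second bracket and of $V_iw^\sharp$ are bounded by
\[
CN\|w_*\|_{L^2L^p}\|(A^\sharp,P_NA^\sharp)\|_{L^2L^q}\|(V,A^\sharp,P_NA^\sharp)\|_{L^\infty L^2}+o(1).
\]
Here all the norms are taken on a cylinder $O''\Subset O$ which contains the support of $\varphi$. The claim follows, and it produces the second term of $\mathcal R$.

\underline{Step 5. Conclusion}. We have shown that, uniformly for almost every $t$,
\begin{equation}\label{sum}
\int\varphi\,\mathcal E(t)+\int_0^t\!\!\int\varphi|\nabla u'|^2\le\mathcal F_\varphi(t)+C\mathcal R+o(1).
\end{equation}
Point 1 follows by lower semicontinuity, on taking $t$ close to $T$.

For point 2, consider $h$ as a function of $\sigma$, so that $h''=(1+\eps\sigma)^{\gamma-2}$. Since $\eps\|a_L\|_{L^\infty}\to0$, Taylor's formula gives $h(\sigma)-h(a_L)-h'(a_L)(\sigma-a_L)\gtrsim(\sigma-a_L)^2$. The left-hand side differs from $h-\sigma a_L+a_L^2/2$ by $o(1)(a_L^2+\sigma^2)$. Moreover, $\|(m-\tilde u)\cdot w_L\|_{L^\infty L^1}\lesssim\eps^{1/3}N^{1/2}\to0$. Hence
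\[
\int\varphi\big(|\tilde u-w_L|^2+|\sigma-a_L|^2\big)\lesssim\int\varphi\,\mathcal E+o(1).
\]
Now we have
\[
a_H=P_M(\sigma-a_L),\qquad V+w_H=P_M(m-w_L),\qquad w_H=(1-P_{N/2})\QQ(V+w_H).
\]
By \eqref{mu} and Lemma~\ref{lem:loc}, the left-hand side of \eqref{sum} therefore controls $(V,H)$ in $L^\infty L^2$ and $\nabla(V,w_H)$ in $L^2L^2$, on a cylinder slightly larger than $O'$. The bound on $\nabla a_H$ comes from point 3 of Lemma~\ref{lem:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suit}]
By \eqref{crit} and \eqref{mu}, we have $\dv w_k\to0$ in $L^2_{\rm loc}(\mathcal O)$ for each $\Lambda$. Point 3 of Lemma~\ref{lem:comp} and Lemma~\ref{lem:loc} then show that $kA_k\to0$ in $L^2_{\rm loc}(\mathcal O)$. By \eqref{interp}, $Z_\Lambda(O)=0$ for every cylinder $O\Subset\mathcal O$. Thus $\mathcal R\lesssim n^{-2}\|\nabla\varphi\|_{L^\infty}$. We let $n\to\infty$ in point 1 of Lemma~\ref{lem:lei}, and we conclude with a partition of unity.
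\end{proof}

\subsection{Iteration on the scales}
Fix $\beta\in(0,1/4)$, and choose $p$ so large that $\theta\le\beta/12$. Let $j\ge3$ be an integer, to be fixed in the proof below. Set
\[
r_i:=4^{-i},\qquad n_i:=8^j2^i,\qquad\Lambda_i:=8n_{i+j}.
\]
Given a point $z$, write $Q^i:=Q_{r_i}(z)$ and
\[
\Phi_i:=\frac{E_{n_i}(Q^i)^2+D_{n_i}(Q^i)^2}{r_i},\qquad
d_i:=\frac{D_{n_i}(Q^i)}{r_i^{1/2}}+\frac{\|v\|_{L^2L^4(Q^i)}}{r_i^{3/4}},\qquad
y_i:=Y_{\Lambda_i}(Q^{i+1}).
\]
The Sobolev inequality gives $d_i\lesssim\Phi_i^{1/2}$.

\begin{lemma}\label{lem:iter}
One can choose $j$ so that the following holds. For all $K\ge1$ and $i_0\ge0$, there exist $i_1\ge i_0$ and $C>0$, independent of $z$, such that if $Q^{i_0}\Subset\Omega_T$ and
\begin{equation}\label{hyp}
d_i\le Kr_i^\beta
\end{equation}
for $i_0\le i\le i_1$, then $\Phi_i\le Cr_i^{3\beta}$ for all $i\ge i_0$.
\end{lemma}

\begin{proof}
Suppose that \eqref{hyp} holds for $i_0\le i\le i_*$, and let $i$ be in this range. Below, $C$ may depend on $K$, $i_0$, $\beta$ and $j$, but not on $i$, $i_*$ or $z$.

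\underline{Step 1}. By \eqref{hyp} and the choice of $\theta$,
\begin{equation}\label{small}
\Lambda_i^{1+3\theta}D_{n_i}(Q^i)^{1-\theta}\le Cr_i^{-2\theta+\beta(1-\theta)}\le Cr_i^{3\beta/4}.
\end{equation}
We apply Lemma~\ref{lem:ldisp} on $Q^i$. The frequencies $\Lambda'<\Lambda_{i_0}$ are bounded by \eqref{disp}, and $Y_{\Lambda_l}(Q^i)\le y_l$ for $l<i$. Therefore
\begin{equation}\label{rec1}
y_i\le Cr_i^{3\beta/4}\Big(1+\Phi_i^{1/2}+\sum_{i_0\le l<i}y_l\Big).
\end{equation}

\underline{Step 2}. We now use Lemma~\ref{lem:lei} with $O=Q^{i+1}$, $O'=Q^{i+j}$ and $n=n_{i+j}$. Write $r=r_i$, $r'=r_{i+j}$ and $z=(t_0,x_0)$. As in \cite{Sch77,CKN82}, the test function is built from the heat kernel $\mathsf G$:
\[
\varphi(t,x):=c\,(r')^3\,\mathsf G\big(t_0+8(r')^2-t,x-x_0\big)\,\zeta(t,x)\,\zeta_0(t).
\]
Here $\zeta\in C_c^\infty(Q_{r/4})$ is a standard cutoff equal to one on $Q_{r/8}$. The function $\zeta_0$ decreases from $1$ to $0$ between the times $t_0+4(r')^2$ and $t_0+6(r')^2$. For a suitable absolute constant $c$, we have $\varphi\ge1$ on $Q_{2r'}$, and
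\[
\varphi\lesssim1,\qquad|\nabla\varphi|\lesssim1/r',\qquad(\partial_t\varphi+\Delta\varphi)_+\lesssim(r')^3r^{-5}.
\]
In $\mathcal F_\varphi$, we may subtract from $\varpi$ its mean $\bar\varpi(t)$ over $B_{r/4}$. Use the Calder\'on--Zygmund inequality for the part of $v\otimes v$ inside $B_r$, and the bound $C|x|^{-4}$ on the gradient of the kernel for the part outside. This gives
\[
\|\varpi-\bar\varpi\|_{L^2(B_{r/4})}\lesssim\sum_{i_0\le l\le i}(r/r_l)^{5/2}\|v\|_{L^4(B_{r_l})}^2+r^{5/2}r_{i_0}^{-4}\|v\|_{L^2}^2 .
\]
By \eqref{hyp}, the norms of $|v|^2$ and of $\varpi-\bar\varpi$ in $L^1L^2(Q^{i+1})$ are thus at most $Cr^{3/2+2\beta}$. Consequently, for a constant $C_1$ independent of $j$,
\[
\frac1{r'}\sup_t\mathcal F_\varphi(t)\le C_116^{-j}\Phi_i+Cr^{2\beta}\Phi_i^{1/2}.
\]
Since $n^2r'=64^j$, the first term of $\mathcal R/r'$ is $\lesssim16^{-j}\Phi_i$. By Lemma~\ref{lem:comp}, \eqref{disp} and \eqref{small}, the second term is at most
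\[
Cr^{3\beta/4}\Phi_i^{1/2}S_i,\qquad S_i:=2^{-\omega i}+\sum_{i_0\le l\le i}2^{-\omega(i-l)}y_l .
\]
Point 2 of Lemma~\ref{lem:lei} now gives $\Phi_{i+j}\le C_216^{-j}\Phi_i+C\Phi_i^{1/2}(r^{2\beta}+r^{3\beta/4}S_i)$, where $C_2$ is independent of $j$, $K$ and $i_0$. Fix $j$ such that $C_24^{-j}\le1/2$. By Young's inequality,
\begin{equation}\label{rec2}
\Phi_{i+j}\le4^{-j}\Phi_i+C\big(r_i^{4\beta}+r_i^{3\beta/2}S_i^2\big).
\end{equation}

\underline{Step 3}. Let $\bar\Phi_i:=1+\max_{i_0\le l\le i}\Phi_l$. Since $\sum r_i^{3\beta/4}<\infty$, the discrete Gronwall lemma applied to \eqref{rec1} yields $\sum_{l\le i}y_l\le C\bar\Phi_i^{1/2}$. Then \eqref{rec2} gives $\Phi_{i+j}\le(4^{-j}+Cr_i^{3\beta/2})\bar\Phi_i$. The factor is less than one beyond a fixed index, and $\Phi_i\lesssim1/r_i$ in any case. Hence $\bar\Phi_i\le C$.

Returning to \eqref{rec1}, we find $y_i\le Cr_i^{3\beta/4}$. As $3\beta/2<\omega$, this implies $S_i\le Cr_i^{3\beta/4}$. So \eqref{rec2} becomes $\Phi_{i+j}\le4^{-j}\Phi_i+Cr_i^{3\beta}$. Since $3\beta<1$, we conclude that
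\[
\Phi_i\le Cr_i^{3\beta},\qquad i_0\le i\le i_*+j .
\]
In particular $d_{i_*+1}\le C_3r_{i_*+1}^{3\beta/2}$, with $C_3$ independent of $i_*$ and $z$. Choose $i_1$ such that $C_3r_{i_1}^{\beta/2}\le K$. If $i_*\ge i_1$, then \eqref{hyp} extends to $i_*+1$. The lemma follows by induction on $i_*$.
\end{proof}

\subsection{Dimension of the singular set}
It remains to check \eqref{hyp} near every point outside a small set.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is in Lemma~\ref{lem:cv}. We may assume that the subsequence was chosen so that $(|\nabla V|^2+|\nabla A|^2)\,dx\,dt$ converges weakly to a finite measure $\mu$ on $\Omega_T$. Then $|\nabla v|^2dx\,dt\le\mu$. By Lemma~\ref{lem:loc}, $D_n(Q_r(z))^2\lesssim\mu(Q_{2r}(z))$ for all $n$. Fix $\beta\in(0,1/4)$. By the Vitali covering lemma, the set
\[
\Sigma_\beta:=\Big\{z\in\Omega_T\ ;\ \limsup_{r\to0}r^{-1-4\beta}\mu(Q_r(z))=\infty\Big\}
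\]
has zero parabolic Hausdorff measure of dimension $1+4\beta$. As $\beta$ is arbitrary, it suffices to prove that no point $z_0=(t_0,x_0)\notin\Sigma_\beta$ is singular.

At such a point, $\mu(Q_r(z_0))\le Cr^{1+4\beta}$. Let $\bar v_r(t)$ be the mean of $v$ over $B_r(x_0)$, and let $J_r:=(t_0-r^2,t_0+r^2)$. We have $|\bar v_\varrho-\bar v_{2\varrho}|\lesssim\varrho^{-1/2}\|\nabla v\|_{L^2(B_{2\varrho})}$ and $|\bar v_\varrho|\lesssim\varrho^{-3/2}$. Summing over the radii $\varrho=2^lr$ up to $\sqrt r$, we get, for small $r$,
\[
\|\bar v_r\|_{L^2(J_r)}\le C(r^\beta+r^{1/4}).
\]
The Poincar\'e--Sobolev inequality then gives $r^{-3/4}\|v\|_{L^2L^4(Q_r(z_0))}\le Cr^\beta$.

Fix $i_0$ so large that these bounds hold for $r\le4r_{i_0}$, with $Q_{4r_{i_0}}(z_0)\subset\Omega_T$. If $z\in Q_{r_i}(z_0)$, then $Q_{2r_i}(z)\subset Q_{3r_i}(z_0)$. Hence there exists $K$ such that \eqref{hyp} holds whenever $i\ge i_0$ and $z\in Q_{r_i}(z_0)$. Let $i_1$ be given by Lemma~\ref{lem:iter}. The lemma applies to every $z\in Q_{r_{i_1}}(z_0)$, and it yields
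\[
\iint_{Q_r(z)}|\nabla v|^2\le Cr^{1+3\beta},\qquad0<r\le r_{i_0}.
\]
By Lemma~\ref{lem:OL}, the field $v$ is bounded near $z_0$.
\end{proof}

\appendix

\section{Toolbox}\label{s:tools}

The first lemma is a damped form of the Strichartz estimates \cite{GV95}. Let $\Xi_k$ be the multiplier which acts on pairs by $\Xi_k(\mathsf a,\mathsf w):=(P_{2k}-P_{k/4})(\mathsf a,\QQ\mathsf w)$. It commutes with $\cL$, and $\Xi_k\tilde A_k=\tilde A_k$.

\begin{lemma}[Acoustic estimate at one frequency]\label{lem:lin}
Let $C_k:=\Lambda^\omega k^{-2/p}$. If $\partial_tX+\eps^{-1}\cL X=F_1+F_2+F_3$ on $\Omega_T$, then
\begin{align*}
\|\Xi_kX\|_{L^2L^p}\lesssim{}&C_k\big(\|X(0)\|_{L^2}+k\|X\|_{L^2L^2}+k^{-1}\|F_1\|_{L^2L^2}\big)\\
&+C_k^2\|F_2\|_{L^2L^{p'}}+C_k^{1+\theta}\|F_3\|_{L^{2/(2-\theta)}L^{q'}}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\mathcal K(t):=e^{-k^2|t|}\,\Xi_k\,e^{-t\cL/\eps}$. Adding $k^2X$ to both sides of the equation, we get
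\[
\Xi_kX(t)=\mathcal K(t)X(0)+\int_0^t\mathcal K(t-t')\big(k^2X+F_1+F_2+F_3\big)(t')\,dt' .
\]
The group $e^{-\tau\cL}$ is unitary on $L^2$. The dispersive estimate for the wave equation in $\R^3$ reads $\|\Xi_ke^{-\tau\cL}\|_{L^1\to L^\infty}\lesssim k^2/|\tau|$. By interpolation,
\[
\int_\R\|\mathcal K(t)\|_{L^{p'}\to L^p}\,dt\lesssim\int_\R e^{-k^2|t|}\big(\Lambda^2/|t|\big)^\omega dt\lesssim C_k^2 .
\]
Young's inequality in time gives the bound for $F_2$. The $TT^*$ kernel of the map $f\mapsto\mathcal K(t)f$ has the factor $e^{-k^2(t+t')}\le e^{-k^2|t-t'|}$. So this map sends $L^2$ to $L^2L^p$ with norm $\lesssim C_k$. The $TT^*$ kernel of the Duhamel operator on $L^2L^2$ has a factor at most $k^{-2}e^{-k^2|t-t'|}$. This gives the bound for $k^2X+F_1$. Finally, by Minkowski's inequality, the Duhamel operator sends $L^1L^2$ to $L^2L^p$ with norm $\lesssim C_k$. Interpolation with the bound for $F_2$, with parameter $\theta$, gives the bound for $F_3$.
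\end{proof}

\begin{lemma}[Localization at high frequency]\label{lem:loc}
Let $O'\Subset O$ be cylinders, and let $k\ge c_0\eps^{-1/2}$ for some $c_0>0$. Assume that $f$ and $g$ are bounded on $\Omega_T$ by a power of $1/\eps$, in the Lebesgue spaces which appear below.
\begin{itemize}
\item[1.] Let $\mathfrak m\in C^\infty(\R^3)$ satisfy $|\partial^\alpha\mathfrak m(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ for all $\alpha$. For $1\le b\le\infty$ and $1<c<\infty$,
\[
\|\mathfrak m(D/k)g\|_{L^bL^c(O')}\le C(\mathfrak m,c)\|g\|_{L^bL^c(O)}+O(\eps^\infty).
\]
\item[2.] We have $\|P_k(fg)-fP_kg\|_{L^2L^{q'}(O')}\lesssim k^{-1}\|\nabla f\|_{L^2L^p(O)}\|g\|_{L^\infty L^2(O)}+O(\eps^\infty)$.
\item[3.] If $f,g\in L^2L^2$ have their spectra in $\{|\xi|\le k\}$ and in $\{|\xi|\ge2k\}$ respectively, and if $\varphi\in C_c^\infty(\Omega_T)$, then $\int_0^T|\int\varphi fg\,dx|\,dt=O(\eps^\infty)$.
\end{itemize}
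\end{lemma}

\begin{proof}
For point 1, apply Mikhlin's theorem to $g\one_O$. Outside any fixed ball centered at the origin, the kernel of $\mathfrak m(D/k)$ is $O(k^{-\infty})$ in $L^1$, which takes care of the rest. For point 2, write the commutator as $\int k^3\check\psi(ky)(f(x-y)-f(x))g(x-y)\,dy$. Use the mean value formula and H\"older's inequality for small $|y|$, and the decay of $\check\psi$ otherwise. Point 3 comes from the rapid decay of the Fourier transform of $\varphi$.
\end{proof}

Point 1 applies in particular to $P_k$, $\Delta_k\QQ$, $(1-P_k)\QQ$, $k\nabla\Delta^{-1}(1-P_k)$ and $k^2\Delta^{-1}(1-P_k)$. The last tool is a regularity criterion which does not require \eqref{lei}.

\begin{lemma}[A criterion of O'Leary \cite{OL03}]\label{lem:OL}
Let $v$ be a weak solution of \eqref{ns} in a cylinder $O$, with $v\in L^\infty L^2(O)$ and $\nabla v\in L^2L^2(O)$. Suppose that, for some $\alpha>0$,
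\[
\sup_{z\in O}\ \sup_{r>0}\ r^{-1-\alpha}\iint_{O\cap Q_r(z)}|\nabla v|^2<\infty .
\]
Then $v\in L^\infty_{\rm loc}(O)$.
\end{lemma}

\section{Construction of admissible solutions}\label{s:exist}

We prove Proposition~\ref{prop:exist} by adding a damping term to the scheme of \cite{FNP01}. The parameter $\eps$ is fixed. In a ball of radius $1/\eta$, with $u=0$ and a Neumann condition for $\rho$ on the boundary, consider
\begin{equation}\label{app}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=\alpha\Delta\rho,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\pi_\delta+\alpha(\nabla\rho\cdot\nabla)u+\eta|u|^{\ell-2}u=\dv\St(u).
\end{aligned}\right.
\end{equation}
Here $\pi_\delta:=\pi+\delta\rho^\Gamma$, with $\Gamma>\max\{4,\gamma\}$ large. We also set $h_\delta:=h+\delta\rho^\Gamma/(\Gamma-1)$ and $e_\delta:=\rho|u|^2/2+h_\delta$. The data are regularized as in \cite{FNP01}, so that their energy remains bounded.

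Without damping, the following facts are proved in \cite{FNP01}, and in \cite[Chapter~7]{NS04} for expanding domains. The system is solved by a Galerkin method. One then lets $\alpha\to0$, next $\delta\to0$, and finally the radius tend to infinity. In each limit, up to a subsequence, $\rho$ converges strongly in $L^1_{\rm loc}$, $u$ weakly in $L^2H^1_{\rm loc}$, and $\rho u\otimes u$ in the sense of distributions. The energy inequality is preserved, and \eqref{renorm} holds once $\alpha=0$. Moreover, $e_\delta$ and $\pi_\delta$ remain bounded in $L^{1+c}_{\rm loc}$, for some $c=c(\gamma,\Gamma)>0$.

We fix $\ell>5$ with $\ell'<1+c$. The damping adds the bound $\eta\|u\|_{L^\ell L^\ell}^\ell\le C$. It is therefore a force of size $O(\eta^{1/\ell})$ in $L^{\ell'}L^{\ell'}$. In the pressure estimates and in the effective viscous flux identity, this force is paired with bounded fields, which converge strongly in all the spaces $L^b_{\rm loc}$, $b<\infty$, whenever a limit is taken. The above facts thus remain valid. After the Galerkin step, we do not need to identify the weak limit of the force, which disappears as $\eta\to0$.

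\underline{Step 1. The local energy balance for \eqref{app}}. The Galerkin approximations satisfy
\[
\frac d{dt}\int\log\rho=\int\big(\alpha|\nabla\log\rho|^2-u\cdot\nabla\log\rho\big)\ge-\frac1{4\alpha}\int|u|^2 .
\]
So the limit density is positive almost everywhere. Since $\sqrt\rho\,u$ converges strongly, the velocity converges almost everywhere, and the limit solves \eqref{app}.

As $u\in L^\ell L^\ell$ with $\ell>5$, interior estimates for the heat equation give successively $\rho\in L^\infty_{\rm loc}$, $\nabla\rho\in L^\ell_{\rm loc}$ and $\partial_t\rho,\nabla^2\rho\in L^2_{\rm loc}$. Locally, all the terms of the momentum equation then belong to $L^2H^{-1}+L^{\ell'}L^{\ell'}$. We mollify this equation in $(t,x)$ and multiply it by the mollified velocity. By the lemma of Friedrichs, the commutator coming from $\partial_t(\rho u)$ tends to zero in $L^{2\ell/(\ell+2)}_{\rm loc}\subset L^{\ell'}_{\rm loc}$. Adding the equation for $h_\delta$, which is a convex function of $\rho$, and dropping the damping, we obtain
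\[
\partial_te_\delta+\dv\big((e_\delta+\pi_\delta)u-u\cdot\St(u)\big)+\St(u):\nabla u\le\alpha\Delta\Big(h_\delta-\frac{\rho|u|^2}2\Big)+\alpha\dv\Big(\rho\nabla\frac{|u|^2}2\Big).
\]
By the energy bound, the right-hand side is $O(\alpha)$ in the sense of distributions. We replace the flux $u\cdot\St(u)$ by $m\cdot\St(u)$. By \eqref{basic}, which holds uniformly for the approximations, the error is at most $C\eps^{2/3}\|\nabla\varphi\|_{L^\infty}$.

\underline{Step 2. Passage to the limit}. In each of the three limits, $\sqrt\rho\,u$ converges strongly in $L^2_{\rm loc}$. Hence $m$ converges in measure. It is bounded in $L^b_{\rm loc}$ for some $b>2$, by \eqref{basic} and \eqref{basic2}, and so it converges in $L^2_{\rm loc}$. The term $m\cdot\St(u)$ thus passes to the limit. The dissipation is lower semicontinuous, and $e_\delta$ converges in $L^1_{\rm loc}$.

It remains to treat $(e_\delta+\pi_\delta)u$. When $\alpha\to0$ and when $\delta\to0$, the factor $e_\delta+\pi_\delta$ converges strongly in $L^{\ell'}_{\rm loc}$, while $u$ converges weakly in $L^\ell L^\ell$. When $\eta\to0$, we repeat Step~1 of the proof of Lemma~\ref{lem:dens} with $\Psi$ multiplied by a cutoff in $x$, choosing $\nu\le1/3+1/\ell$. The cutoff adds terms of lower order. The one containing $\pi\Psi$ is absorbed by Young's inequality, since $\Psi$ is bounded in $L^\infty L^\ell$ and $\ell'<s$. The same bound on $\Psi$ controls the force. So $h$ is bounded in $L^s_{\rm loc}$ for some $s>4/3$. As in Lemma~\ref{lem:cv}, $e+\pi$ then converges strongly in $L^2L^{6/5}_{\rm loc}$, while $u$ converges weakly in $L^2L^6$. Replacing $m\cdot\St(u)$ again by $u\cdot\St(u)$, we obtain \eqref{adm} with $\delta_\eps=C\eps^{2/3}$. \qed

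\begin{thebibliography}{99}

\bibitem{BS18} L.~C. Berselli and S. Spirito, \emph{On the construction of suitable weak solutions to the 3D Navier--Stokes equations in a bounded domain by an artificial compressibility method}, Commun. Contemp. Math. 20 (2018); arXiv:1504.07800.

\bibitem{BCI07} A. Biryuk, W. Craig and S. Ibrahim, \emph{Construction of suitable weak solutions of the Navier--Stokes equations}, Contemp. Math. 429 (2007), 1--18.

\bibitem{BJ18} D. Bresch and P.-E. Jabin, \emph{Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. 188 (2018), 577--684.

\bibitem{CKN82} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CET94} P. Constantin, W. E and E.~S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

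\bibitem{Dan02} R. Danchin, \emph{Zero Mach number limit in critical spaces for compressible Navier--Stokes equations}, Ann. Sci. \'Ec. Norm. Sup\'er. 35 (2002), 27--75.

\bibitem{DG99} B. Desjardins and E. Grenier, \emph{Low Mach number limit of viscous compressible flows in the whole space}, Proc. R. Soc. Lond. A 455 (1999), 2271--2279.

\bibitem{DS11} D. Donatelli and S. Spirito, \emph{Weak solutions of Navier--Stokes equations constructed by artificial compressibility method are suitable}, J. Hyperbolic Differ. Equ. 8 (2011), 101--113.

\bibitem{FNP01} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{FNS11} E. Feireisl, A. Novotn\'y and Y. Sun, \emph{Suitable weak solutions to the Navier--Stokes equations of compressible viscous fluids}, Indiana Univ. Math. J. 60 (2011), 611--631.

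\bibitem{GV95} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem{Gue07} J.-L. Guermond, \emph{Faedo--Galerkin weak solutions of the Navier--Stokes equations with Dirichlet boundary conditions are suitable}, J. Math. Pures Appl. 88 (2007), 87--106.

\bibitem{KM81} S. Klainerman and A. Majda, \emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids}, Comm. Pure Appl. Math. 34 (1981), 481--524.

\bibitem{Kuz71} V.~P. Kuznetsov, \emph{Equations of nonlinear acoustics}, Sov. Phys. Acoust. 16 (1971), 467--470.

\bibitem{Lig52} M.~J. Lighthill, \emph{On sound generated aerodynamically. I. General theory}, Proc. R. Soc. Lond. A 211 (1952), 564--587.

\bibitem{Lin98} F.-H. Lin, \emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.

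\bibitem{Lio98} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LM98} P.-L. Lions and N. Masmoudi, \emph{Incompressible limit for a viscous compressible fluid}, J. Math. Pures Appl. 77 (1998), 585--627.

\bibitem{LM99} P.-L. Lions and N. Masmoudi, \emph{Une approche locale de la limite incompressible}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 387--392.

\bibitem{Mas01} N. Masmoudi, \emph{Incompressible, inviscid limit of the compressible Navier--Stokes system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 199--224.

\bibitem{NS04} A. Novotn\'y and I. Stra\v{s}kraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

\bibitem{OL03} M. O'Leary, \emph{Conditions for the local boundedness of solutions of the Navier--Stokes system in three dimensions}, Comm. Partial Differential Equations 28 (2003), 617--636.

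\bibitem{Sch77} V. Scheffer, \emph{Hausdorff measure and the Navier--Stokes equations}, Comm. Math. Phys. 55 (1977), 97--112.

\end{thebibliography}

\end{document}
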